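\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,mathtools,array}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{scholium}[theorem]{Scholium}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
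\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\tri}{\null\hfill$\triangle$}

\begin{document}

\begin{abstract}
Backman, Bottman, and Poliakova proved that every categorical $n$-associahedron is the face poset of a complete fan, called the velocity fan.
We give a short, self-contained proof of this theorem.
A greedy procedure expands each vector uniquely along a chain of quotients of a rooted plane tree, and the fibers of these quotients form an $n$-bracketing.
An uncrossing argument shows that a vector lies in the cone of an $n$-bracketing $\sB$ exactly when its own $n$-bracketing is at most $\sB$.
Completeness and the fan axioms follow from this description.
\end{abstract}

\title{The Velocity Fan via Chains of Tree Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

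\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The faces of the associahedron record the ways in which ordered points on a line can collide.
Bottman's 2-associahedra \cite{Bot19}, which arose in the study of Fukaya categories, do the same for marked vertical lines in the plane.
Backman, Bottman, and Poliakova \cite{BBP24} extended both families by attaching to each rooted plane tree $\cT$ of depth $n$ a poset $\cK(\cT)$, the \emph{categorical $n$-associahedron}.
Its elements are called $n$-bracketings, and its atoms are called collisions.

To each collision $\sC$ they assigned a vector $\rho(\sC)\in\bR^m$ of relative velocities.
To each $n$-bracketing $\sB$ they assigned the cone $\tau(\sB)$ generated by the vectors $\rho(\sC)$ with $\sC\leq\sB$ and by the line through the all-ones vector $\one$.
These cones make up the \emph{velocity fan} $\cF(\cT)$, which for $n=1$ is the normal fan of Loday's associahedron \cite{Lod04}.
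The purpose of this article is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{BBP24}}]
\label{thm:intro}
(\ref{thm:main})
The cones $\tau(\sB)$ form a complete fan, and $\sB\mapsto\tau(\sB)$ is an isomorphism from $\cK(\cT)$ onto the face poset of this fan.
\end{theorem}

The original proof builds an abstract cone complex of metric $n$-bracketings and shows that it maps isomorphically onto $\cF(\cT)$.
This requires a structure theory of collisions, a calculus of shuffles, and an induction on $n$ which recovers a containment-minimal collision from a vector.
Completeness is then proved by a separate analysis of walls.

We avoid these steps by starting from an arbitrary vector, and by working with all quotients of the plane tree $\cT$ rather than only with collisions.
The formula for $\rho$ makes sense for any quotient, and one has the following expansion.

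\begin{proposition}
\label{prop:intro}
(\ref{prop:chain})
Modulo $\bR\one$, every $\bv\in\bR^m$ is uniquely a positive combination $\sum_i\lambda_i\rho(\cQ_i)$ over a chain $\cQ_1\prec\dots\prec\cQ_r$ of proper quotients of $\cT$.
\end{proposition}

To find the chain, we read $\bv$ as a list of differences between positions of the vertices of $\cT$.
We move each vertex at a speed equal to its rank until two siblings meet, merge the vertices which have met, and repeat.
The clusters which appear along the way form an $n$-bracketing $\sB(\bv)$.
This is done in \S\ref{s:chains}.
In \S\ref{s:slices} we show that any positive combination of quotients made of brackets of $\sB$ can be uncrossed into a chain without changing the brackets it uses.
In \S\ref{s:fan} we deduce that
\begin{align}
\label{eq:description}
\tau(\sB)=\{\bv\in\bR^m:\sB(\bv)\leq\sB\}
\end{align}
and that these cones form a fan.
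We use only the definitions from \cite{BBP24}, all of which are restated in \S\ref{s:definitions}, and three textbook facts about polyhedral cones.

\subsection{Relation to earlier work}

The closest earlier work is \cite{BBP24} itself.
Our proper quotients play the role of its generalized collisions, and Proposition \ref{prop:intro} corresponds to its permutahedral triangulation \cite[\S5.6]{BBP24}, which is deduced there from Theorem \ref{thm:intro}.
A greedy algorithm for expanding a vector appears in \cite[\S5.4]{BBP24}, also justified by means of that theorem.
The weight function $\ell$ in our \S\ref{s:slices} is essentially a metric $n$-bracketing.
What is new here is the direct proof of the expansion, and the derivation of the theorem from it by uncrossing.

Sorting configurations by the plane tree which they determine goes back to Fox and Neuwirth \cite{FN62}; see \cite{Bat07,AH14} for its description by morphisms of trees.
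Colliding particles are used to realize associahedra and constrainahedra in \cite{BLS24}.
Uncrossing is a standard tool of combinatorial optimization \cite{EG77}, and our use of it parallels the triangulation of an order polytope by chains \cite{Sta86}.

The recent note \cite{BBP26} reports Pilaud's finding that the velocity fan of $W_{1,1,1}$ is not polytopal, so Theorem \ref{thm:intro} cannot be proved by exhibiting a polytope with this normal fan.
The note announces that a different fan, the \emph{barycentric velocity fan}, is polytopal.
It defers the written proof and reports a Lean formalization, which we have not examined.
We know of no written proof of Theorem \ref{thm:intro} other than the original.
Our argument also shows that the barycentric cones form a complete fan with face poset $\cK(\cT)$ (Scholium \ref{sch:masses}); we do not address polytopality.

\subsection{Glossary of notation}

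\begin{center}
\def\arraystretch{1.2}
\begin{tabular}{|l|l|l|}
\hline
notation & meaning & defined in\\
\hline
$u\in A$ & $u$ lies in the last entry of the bracket $A$ & Definition \ref{def:bracket}\\
$\sB_P$ & the brackets of $\sB$ with truncation $P$ & Definition \ref{def:bracketing}\\
$\cQ(u)$ & the bracket of the quotient $\cQ$ containing $u$ & Definition \ref{def:quotient}\\
$\cI$ & the quotient of $\cT$ which is a path & \S\ref{ss:quotients}\\
$d_\cQ$, $\rho(\cQ)$ & the rank function and velocity vector of $\cQ$ & Definition \ref{def:rho}\\
$\sB(\bv)$ & the $n$-bracketing of a vector & Definition \ref{def:Bv}\\
$\wt\tau(\sB)$ & the cone generated by the slices of $\sB$ & Definition \ref{def:slicecone}\\
\hline
\end{tabular}
\end{center}

\section{\texorpdfstring{$n$}{n}-bracketings, quotients, and the velocity fan}
\label{s:definitions}

In this section we recall the objects in Theorem \ref{thm:intro} and introduce quotients and slices.

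\subsection{Categorical \texorpdfstring{$n$}{n}-associahedra}

A \emph{rooted plane tree} is a finite rooted tree with a total order on the set $C(u)$ of children of each vertex $u$.
We write $\pi(u)$ for the parent of $u$.
The set $V^k(\cT)$ of depth $k$ vertices of such a tree $\cT$ is ordered \emph{lexicographically}: siblings are compared by the plane order, and other pairs by comparing their parents.
Throughout, $\cT$ has depth $n$ and is not a path.\footnote{For a path, the poset and the fan are single points.}

\begin{definition}[brackets]
\label{def:bracket}
For $0\leq k\leq n$, a \emph{$k$-bracket} is a tuple $A=(A^0,\dots,A^k)$ of nonempty sets $A^i\subseteq V^i(\cT)$ such that, for $i\geq1$, we have $\pi(A^i)\subseteq A^{i-1}$ and each set $A^i\cap C(u)$ is a possibly empty interval of $C(u)$.
For $k\geq 1$ its \emph{truncation} is $\pi(A)=(A^0,\dots,A^{k-1})$.

Containment of $k$-brackets is defined entry by entry.
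We write $u\in A$ to mean $u\in A^k$, we call two $k$-brackets \emph{disjoint} if their last entries are disjoint, and we put $C(A)=\bigcup_{u\in A}C(u)$.
The \emph{singleton bracket} $A(u)$ consists of $u$ and its ancestors, and the \emph{maximum $k$-bracket} is $(V^0(\cT),\dots,V^k(\cT))$.
Singleton and maximum brackets are called \emph{trivial}.
\tri
\end{definition}

\begin{definition}[$n$-bracketings]
\label{def:bracketing}
An \emph{$n$-bracketing} is a set $\sB$ of brackets with a strict partial order $<_\sB$, subject to the following conditions.
Here $\sB_P=\{A\in\sB:\pi(A)=P\}$.
\begin{itemize}
\item[] \textsc{(trivial)} Every trivial bracket belongs to $\sB$.
\item[] \textsc{(projection)} $\sB$ is closed under truncation.
\item[] \textsc{(nested)} Two $k$-brackets of $\sB$ are disjoint, or else one contains the other.
\item[] \textsc{(partition)} For $P\in\sB$, the members of $\sB_P$ cover $C(P)$. If $A\in\sB_P$ is not inclusion-minimal in $\sB_P$, then each $u\in A$ lies in a member of $\sB_P$ strictly contained in $A$.
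\item[] \textsc{(h1)} Two brackets are comparable under $<_\sB$ exactly when they are disjoint and have the same truncation.
\item[] \textsc{(h2)} If $u<u'$ are siblings in $\cT$, then $A(u)<_\sB A(u')$.
\item[] \textsc{(h3)} If $A_1<_\sB A_2$, and $\wt A_1\supseteq A_1$ and $\wt A_2\supseteq A_2$ are comparable, then $\wt A_1<_\sB\wt A_2$.
\end{itemize}
The \emph{categorical $n$-associahedron} $\cK(\cT)$ is the set of $n$-bracketings, where $\sB'\leq\sB$ if $\sB'\subseteq\sB$ and $<_{\sB'}$ is the restriction of $<_\sB$.
Its least element $\sB_{\min}$ consists of the trivial brackets, and its atoms are the \emph{collisions}.
\tri
\end{definition}

\begin{remark}
This is the definition in \cite[\S2.1]{BBP24}, where \textsc{(h1)}--\textsc{(h3)} form the condition \textsc{(height partial orders)}.
We have made explicit that brackets are nonempty and that brackets of different depths are incomparable.
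In the printed form of \textsc{(h3)}, the inclusion between the truncations points the opposite way from the inclusions between the brackets.
We follow the intended reading, which is the one used in the examples there and in \cite{Bot19}.
\tri
\end{remark}

\subsection{Quotients and slices}
\label{ss:quotients}

A \emph{morphism} of rooted plane trees is a map of vertices which preserves the root, commutes with $\pi$, and is weakly increasing on each set of siblings.
A bijective morphism is an isomorphism.

\begin{definition}[quotients]
\label{def:quotient}
A \emph{quotient} of $\cT$ is a surjective morphism $\psi_\cQ\colon\cT\to\cQ$, taken up to isomorphism of $\cQ$.
We identify a depth $k$ vertex of $\cQ$ with the $k$-bracket whose entries are the fibers over that vertex and its ancestors.
Thus $\cQ$ is a set of brackets, closed under truncation and ordered on siblings, and each vertex $u$ of $\cT$ lies in exactly one of them, namely $\cQ(u)\coloneqq\psi_\cQ(u)$.
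We write $\cQ\preceq\cR$ if $\cQ(u)\mapsto\cR(u)$ is a well-defined morphism $\cQ\to\cR$.
\tri
\end{definition}

If $\cQ\preceq\cR$, then $\cQ(u)\subseteq\cR(u)$ for all $u$.
If $\cQ\prec\cR$, then the numbers of vertices satisfy $|\cQ|>|\cR|$.
The least quotient is $\cT$ itself, made of the singleton brackets, and the greatest is the path $\cI$, made of the maximum brackets.
We call the other quotients \emph{proper}.

\begin{definition}[slices]
A quotient $\cQ$ is a \emph{slice} of an $n$-bracketing $\sB$ if $\cQ\subseteq\sB$ and the order on siblings in $\cQ$ agrees with $<_\sB$.
\tri
\end{definition}

Both $\cT$ and $\cI$ are slices of every $n$-bracketing.
If $\sB'\leq\sB$, then every slice of $\sB'$ is a slice of $\sB$.

\subsection{The cones of the velocity fan}

Let $u^k_1<\dots<u^k_{t_k+1}$ be the elements of $V^k(\cT)$, and let $m=t_1+\dots+t_n$.
The coordinates of $\bv\in\bR^m$ are written $v^k_i$, for $1\leq k\leq n$ and $1\leq i\leq t_k$.

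\begin{definition}
\label{def:rho}
For a quotient $\cQ$ and $u\in V^k(\cT)$, let $d_\cQ(u)\in\{1,2,\dots\}$ be the position of $\cQ(u)$ in the lexicographic order on $V^k(\cQ)$.
Define $\rho(\cQ)\in\bR^m$ by
\begin{align}
\label{eq:rho}
\rho(\cQ)^k_i=d_\cQ(u^k_i)-d_\cQ(u^k_{i+1})+1.
\end{align}
In particular, $\rho(\cT)=0$ and $\rho(\cI)=\one$.
\tri
\end{definition}

In \cite[\S2.3]{BBP24}, a collision $\sC$ is encoded by its \emph{collision map} $\cT\to\cT/\sC$.
This is a quotient whose brackets, together with the trivial ones, make up $\sC$, and whose siblings are ordered by $<_\sC$.
In particular it is a proper slice of $\sC$.
We will prove in \S\ref{s:fan} that a collision has exactly one proper slice, so this property may be taken as the definition of $\cT/\sC$.

\begin{definition}[the velocity fan]
Put $\rho(\sC)=\rho(\cT/\sC)$ for each collision $\sC$.
The \emph{velocity fan} $\cF(\cT)$ is the collection of the cones
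\[
\tau(\sB)=\bR\one+\cone\{\rho(\sC):\sC\leq\sB\text{ a collision}\},\qquad\sB\in\cK(\cT).
\]
\tri
\end{definition}

\begin{theorem}
\label{thm:main}
The collection $\cF(\cT)$ is a fan with support $\bR^m$, and $\sB\mapsto\tau(\sB)$ is an isomorphism from $\cK(\cT)$ onto its face poset.
\end{theorem}

\section{Chains of quotients}
\label{s:chains}

In this section we attach to each vector a chain of quotients, and to each chain an $n$-bracketing.

\subsection{Every vector determines a chain}

\begin{proposition}
\label{prop:chain}
Every $\bv\in\bR^m$ has a unique expression
\begin{align}
\label{eq:expansion}
\bv=\lambda\one+\sum_{i=1}^r\lambda_i\rho(\cQ_i)
\end{align}
with $r\geq0$, proper quotients $\cQ_1\prec\dots\prec\cQ_r$, $\lambda\in\bR$, and $\lambda_1,\dots,\lambda_r>0$.
\end{proposition}

The proof takes place in the space of functions $y\colon V(\cT)\to\bR$, which we think of as positions of the vertices.

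\begin{definition}
A function $y$ \emph{descends} to a quotient $\cQ$ if it is constant on the fibers of $\psi_\cQ$.
Its \emph{$\cQ$-gaps} are then the numbers $y(A')-y(A)$, where $A<A'$ are consecutive siblings in $\cQ$.
We say that $y$ has \emph{type} $\cQ$ if it descends to $\cQ$ and all of its $\cQ$-gaps are positive.
\tri
\end{definition}

For example, $d_\cQ$ has type $\cQ$, and all of its $\cQ$-gaps equal $1$.

\begin{lemma}
\label{lem:type}
A function has at most one type.
It descends to $\cQ$ with nonnegative gaps if and only if it has a type $\cR\succeq\cQ$.
\end{lemma}

\begin{proof}
If $y$ has type $\cR\succeq\cQ$, then it descends to $\cQ$, and its $\cQ$-gaps are nonnegative because $\cQ\to\cR$ is weakly increasing on siblings.

Conversely, suppose that $y$ descends to $\cQ$ with nonnegative gaps.
If $u_0,u_1,\dots,u_k=u$ is the path from the root to $u$, assign to $u$ the word $(y(u_1),\dots,y(u_k))$.
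These words form a rooted plane tree $\cT_y$, in which $\pi$ deletes the last letter and siblings are ordered by their last letters.
By hypothesis the assignment induces a surjective morphism $\cQ\to\cT_y$.
So $\cT_y$ is a quotient, $\cT_y\succeq\cQ$, and $y$ has type $\cT_y$.
If the $\cQ$-gaps are all positive, this morphism is injective on siblings, hence injective by induction on depth, and $\cQ=\cT_y$.
Thus $\cT_y$ is the only type of $y$.
\end{proof}

\begin{proof}
(\ref{prop:chain})
Define $\partial y\in\bR^m$ by $(\partial y)^k_i=y(u^k_i)-y(u^k_{i+1})$.
The linear map $\partial$ is surjective, and its kernel consists of the functions of type $\cI$.
We have $\one=-\partial d_\cT$ and $\rho(\cQ)=\partial d_\cQ+\one$.
Fix $y$ with $\partial y=\bv$, and put $\cQ_0=\cT$ and $\cQ_{r+1}=\cI$.
With $\lambda_0=-\lambda-\lambda_1-\dots-\lambda_r$, equation \eqref{eq:expansion} becomes
\begin{align}
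\label{eq:positions}
y=\lambda_0d_{\cQ_0}+\lambda_1d_{\cQ_1}+\dots+\lambda_rd_{\cQ_r}+z,\qquad z\text{ of type }\cI,
\end{align}
where $\lambda_0$ may have any sign.

For existence, start from $y_0=y$ and $\cQ_0=\cT$.
As long as $\cQ_i\neq\cI$, the tree $\cQ_i$ has a pair of siblings, and we set
\begin{align}
\label{eq:greedy}
\lambda_i=\text{the least $\cQ_i$-gap of }y_i,\qquad
y_{i+1}=y_i-\lambda_id_{\cQ_i},\qquad
\cQ_{i+1}=\text{the type of }y_{i+1}.
\end{align}
The least $\cQ_i$-gap of $y_{i+1}$ is $0$, so by Lemma \ref{lem:type} the type $\cQ_{i+1}$ exists and $\cQ_{i+1}\succ\cQ_i$.
For $i\geq1$ we have $\lambda_i>0$, because $y_i$ has type $\cQ_i$.
The process therefore reaches $\cI$ and yields \eqref{eq:positions}.

For uniqueness, take any expression \eqref{eq:positions} and let $y_i=\sum_{j\geq i}\lambda_jd_{\cQ_j}+z$.
For $1\leq i\leq r$, the first summand of $y_i$ has positive $\cQ_i$-gaps, and by Lemma \ref{lem:type} the others have nonnegative $\cQ_i$-gaps.
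So $y_i$ has type $\cQ_i$ for $1\leq i\leq r+1$.
As $\cQ_{i+1}\succ\cQ_i$, the same lemma shows that the least $\cQ_i$-gap of $y_{i+1}$ is $0$ for $0\leq i\leq r$.
Hence \eqref{eq:greedy} holds for all these $i$, and it determines the expression.
\end{proof}

\begin{example}
For $W_{2,1}$, the tree $\cT$ has depth one vertices $a<b$, where $a$ has children $p<q$ and $b$ has one child $s$.
Take $\bv=(2,0,5)$, and list the values of functions in the order $(a,b;p,q,s)$.
Then \eqref{eq:greedy} runs as follows.
\[
\begin{array}{c|c|c|c|r}
i&y_i&\cQ_i&d_{\cQ_i}&\lambda_i\\
\hline
0&(0,-2;\,0,0,-5)&\cT&(1,2;\,1,2,3)&-2\\
1&(2,2;\,2,4,1)&a=b,\ s<p<q&(1,1;\,2,3,1)&1\\
2&(1,1;\,0,1,0)&a=b,\ s=p<q&(1,1;\,1,2,1)&1\\
3&(0,0;\,-1,-1,-1)&\cI&&
\end{array}
\]
Thus $\bv=\rho(\cQ_1)+\rho(\cQ_2)=(1,0,3)+(1,0,2)$.
\tri
\end{example}

\subsection{Every chain determines an \texorpdfstring{$n$}{n}-bracketing}

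\begin{lemma}
\label{lem:chainbracketing}
Let $\cT=\cQ_0\prec\cQ_1\prec\dots\prec\cQ_{r+1}=\cI$.
The set $\sB=\bigcup_i\cQ_i$ has an order making it an $n$-bracketing such that, for every $\sB'\in\cK(\cT)$, we have $\sB\leq\sB'$ if and only if all of the $\cQ_i$ are slices of $\sB'$.
\end{lemma}

\begin{proof}
The conditions \textsc{(trivial)} and \textsc{(projection)} are immediate, and \textsc{(nested)} holds because $\cQ_i(u)$ increases with $i$ for each $u$.

For $P\in\sB$, let $a(P)$ be the least $i$ with $P\in\cQ_i$, and call the children of $P$ in $\cQ_{a(P)}$ the \emph{blocks} of $P$.
They partition $C(P)$ and are totally ordered.
Whenever $P\in\cQ_j$, the morphism $\cQ_{a(P)}\to\cQ_j$ maps the blocks of $P$ onto the children of $P$ in $\cQ_j$ and weakly preserves their order.
Hence every member of $\sB_P$ is a union of consecutive blocks, which gives \textsc{(partition)}.
For $A_1,A_2\in\sB_P$, declare $A_1<_\sB A_2$ if every block in $A_1$ precedes every block in $A_2$.
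This is a strict partial order satisfying \textsc{(h1)}, and it agrees with the order on siblings in every $\cQ_j$.
The case $j=0$ is \textsc{(h2)}.

For \textsc{(h3)}, let $A_1<_\sB A_2$ lie in $\sB_P$, and let $\wt A_1\supseteq A_1$ and $\wt A_2\supseteq A_2$ be disjoint members of $\sB_{\wt P}$.
Then $P\subseteq\wt P$.
For $p\in P$, the increasing sequence $\cQ_i(p)$ first equals $P$ at $i=a(P)$ and first equals $\wt P$ at $i=a(\wt P)$, so $a(P)\leq a(\wt P)$.
Choose $u_1\in A_1$ and $u_2\in A_2$.
From $\cQ_{a(P)}(u_1)<\cQ_{a(P)}(u_2)$ we get $\cQ_{a(\wt P)}(u_1)\leq\cQ_{a(\wt P)}(u_2)$.
The latter two brackets are blocks of $\wt P$ lying in $\wt A_1$ and $\wt A_2$ respectively, so $\wt A_1<_\sB\wt A_2$.

Thus $\sB$ is an $n$-bracketing, and the $\cQ_i$ are slices of every $\sB'\geq\sB$.
Conversely, suppose that they are slices of $\sB'$.
Then $\sB\subseteq\sB'$, and $<_\sB$ agrees with $<_{\sB'}$ on the blocks of each $P$.
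By \textsc{(h1)} and \textsc{(h3)} for $\sB'$, the two orders agree on all of $\sB$.
\end{proof}

\begin{definition}
\label{def:Bv}
For $\bv\in\bR^m$, let $\sB(\bv)$ be the $n$-bracketing which Lemma \ref{lem:chainbracketing} attaches to the chain in \eqref{eq:expansion}, extended by $\cT$ and $\cI$.
\tri
\end{definition}

\section{Uncrossing slices}
\label{s:slices}

In this section we fix an $n$-bracketing $\sB$ and compute $\sB(\bv)$ for every $\bv$ in the following cone, which will turn out to be $\tau(\sB)$.

\begin{definition}
\label{def:slicecone}
Let $\wt\tau(\sB)=\bR\one+\cone\{\rho(\cQ):\cQ\text{ a slice of }\sB\}$.
\tri
\end{definition}

\begin{proposition}
\label{prop:uncross}
Let $\bv=\lambda\one+\sum_\cQ\lambda_\cQ\rho(\cQ)$, where $\cQ$ ranges over the slices of $\sB$, $\lambda\in\bR$, and $\lambda_\cQ\geq0$.
Then $\sB(\bv)\leq\sB$, and $\sB(\bv)$ consists of the trivial brackets and the brackets of those $\cQ$ with $\lambda_\cQ>0$.
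\end{proposition}

We need three lemmas.
Write $\chi_\cQ\in\bR^{\sB}$ for the indicator vector of a slice $\cQ$.

\subsection{The slices of an \texorpdfstring{$n$}{n}-bracketing}

\begin{lemma}
\label{lem:slices}
\leavevmode
\begin{enumerate}
\item\label{sl1} If $\cS\subseteq\sB$ is closed under truncation and each vertex of $\cT$ lies in exactly one member of $\cS$, then $\cS$, ordered by $<_\sB$, is a slice.
\item\label{sl2} If $\cQ$ and $\cR$ are slices and $\cQ(u)\subseteq\cR(u)$ for all $u$, then $\cQ\preceq\cR$.
\item\label{sl3} Every bracket of $\sB$ belongs to a slice.
\end{enumerate}
\end{lemma}

\begin{proof}
By \textsc{(h1)}, a set $\cS$ as in (\ref{sl1}) is a rooted plane tree with parent map $\pi$.
Writing $\cS(u)$ for its member containing $u$, we have $\cS(\pi(u))=\pi(\cS(u))$.
Let $\cS'$ be a second such set, with $\cS(u)\subseteq\cS'(u)$ for all $u$.
Then $\cS(u)\mapsto\cS'(u)$ is well defined, surjective, and commutes with $\pi$, and it is weakly increasing on siblings by \textsc{(h3)}.
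This proves (\ref{sl2}).
It also proves (\ref{sl1}) for $\cS'$, since we may take for $\cS$ the set of singleton brackets, which is the plane tree $\cT$ by \textsc{(h2)}.

For (\ref{sl3}), note that by \textsc{(nested)} and \textsc{(partition)} the inclusion-minimal members of $\sB_P$ partition $C(P)$, and every member of $\sB_P$ is a union of them.
Given $A\in\sB$, build a set $\cS$ one depth at a time, starting from the $0$-bracket.
For each $P$ already chosen, choose the minimal members of $\sB_P$, except that if one of $A,\pi(A),\pi^2(A),\dots$ lies in $\sB_P$, we choose it in place of the minimal members which it contains.
Then $A\in\cS$, and (\ref{sl1}) applies.
\end{proof}

\begin{lemma}
\label{lem:lattice}
For any slices $\cQ,\cR$ there are slices $\cQ\wedge\cR$ and $\cQ\vee\cR$ such that $\cQ\wedge\cR\preceq\cQ$, $\cQ\wedge\cR\preceq\cR$, and
\begin{align}
\label{eq:modular}
\chi_{\cQ\wedge\cR}+\chi_{\cQ\vee\cR}=\chi_\cQ+\chi_\cR.
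\end{align}
\end{lemma}

\begin{proof}
Let $\cQ\wedge\cR$ and $\cQ\vee\cR$ be the sets of inclusion-minimal and inclusion-maximal members of $\cQ\cup\cR$.
The members of $\cQ\cup\cR$ containing a vertex $u$ are $\cQ(u)$ and $\cR(u)$, and by \textsc{(nested)} we may suppose that $\cQ(u)\subseteq\cR(u)$.
Any member contained in $\cQ(u)$, or containing $\cR(u)$, meets both of these brackets and so equals one of them.
Hence $\cQ(u)$ is the unique minimal member containing $u$, and $\cR(u)$ is the unique maximal one.
Truncating gives $\cQ(\pi(u))\subseteq\cR(\pi(u))$, so both sets are closed under truncation.
Lemma \ref{lem:slices} now shows that they are slices and gives the two inequalities.
To check \eqref{eq:modular} at a bracket $A$, apply the above description to any $u\in A$.
\end{proof}

\begin{lemma}
\label{lem:linear}
There is a linear map $L\colon\bR^{\sB}\to\bR^m$ with $L(\chi_\cQ)=\rho(\cQ)$ for every slice $\cQ$.
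\end{lemma}

\begin{proof}
Fix a $k$-bracket $A\in\sB$ and a vertex $u\in V^k(\cT)$.
We claim that the statement
\begin{center}
``$A$ strictly precedes $\cQ(u)$ in the lexicographic order of $\cQ$''
\end{center}
has the same truth value for all slices $\cQ$ containing $A$.
We use induction on $k$.
If $u\in A$, which is automatic for $k=0$, the statement is always false.
If $\pi(u)\notin\pi(A)$, it is equivalent to the statement for $\pi(A)$ and $\pi(u)$.
In the remaining case $A$ and $\cQ(u)$ are distinct siblings, and the statement reads $A<_\sB\cQ(u)$.
For two slices $\cQ$ and $\cR$ containing $A$, one of $\cQ(u)$ and $\cR(u)$ contains the other, so \textsc{(h3)} proves the claim.

Let $\varepsilon(A,u)\in\{0,1\}$ be this truth value.
Then $d_\cQ(u)=1+\sum_A\varepsilon(A,u)\chi_\cQ(A)$, summed over the $k$-brackets of $\sB$.
The constant $1$, here and in \eqref{eq:rho}, is the value of $\chi_\cQ$ at the $0$-bracket.
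So $\rho(\cQ)$ is a linear function of $\chi_\cQ$.
\end{proof}

\begin{example}
In $W_{2,2}$, let the points $1,2$ lie on the first line and $3,4$ on the second.
A quotient which merges the lines is given by an ordered partition of the points.
For $\cQ=3|1|24$ and $\cR=13|2|4$ we get $\cQ\wedge\cR=3|1|2|4$ and $\cQ\vee\cR=13|24$, and $L$ turns \eqref{eq:modular} into
\[
(1,0,3,-2)+(1,0,2,0)=(1,0,3,-1)+(1,0,2,-1).
\]
\tri
\end{example}

\subsection{The \texorpdfstring{$n$}{n}-bracketing of a conical combination}

\begin{proof}
(\ref{prop:uncross})
Let $\ell=\sum_\cQ\lambda_\cQ\chi_\cQ$.
The nonnegative families $(\mu_\cQ)$ with $\sum_\cQ\mu_\cQ\chi_\cQ=\ell$ form a nonempty compact set.
Choose one which maximizes $\sum_\cQ\mu_\cQ|\cQ|^2$.

Suppose that $\mu_\cQ,\mu_\cR>0$ for two slices which are incomparable under $\preceq$.
Decrease these two coefficients by a small $\epsilon>0$, and increase those of $\cQ\wedge\cR$ and $\cQ\vee\cR$ by $\epsilon$.
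By \eqref{eq:modular} this preserves $\ell$, and $|\cQ\wedge\cR|+|\cQ\vee\cR|=|\cQ|+|\cR|$.
Incomparability gives $|\cQ\wedge\cR|>\max(|\cQ|,|\cR|)$, so the maximized sum increases, a contradiction.
Hence the slices with $\mu_\cQ>0$ form a chain.

By Lemma \ref{lem:linear}, $\bv=\lambda\one+L(\ell)=\lambda\one+\sum_\cQ\mu_\cQ\rho(\cQ)$.
After we drop $\rho(\cT)=0$ and absorb $\rho(\cI)=\one$ into the first term, this is the unique expression \eqref{eq:expansion}.
So $\sB(\bv)\leq\sB$ by Lemma \ref{lem:chainbracketing}, and $\sB(\bv)$ consists of the trivial brackets and the support of $\ell$.
\end{proof}

\begin{corollary}
\label{cor:three}
For every $\sB\in\cK(\cT)$:
\begin{enumerate}
\item\label{c1} $\wt\tau(\sB)=\{\bv\in\bR^m:\sB(\bv)\leq\sB\}$;
\item\label{c2} if $\bv,\bw\in\wt\tau(\sB)$, then $\sB(\bv)\leq\sB(\bv+\bw)$;
\item\label{c3} $\sB=\sB(\bv)$ for some $\bv$.
\end{enumerate}
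\end{corollary}

\begin{proof}
In (\ref{c1}), the inclusion $\subseteq$ is Proposition \ref{prop:uncross}.
Conversely, if $\sB(\bv)\leq\sB$, then the $\cQ_i$ in \eqref{eq:expansion} are slices of $\sB$, so $\bv\in\wt\tau(\sB)$.
In (\ref{c2}), Proposition \ref{prop:uncross} gives $\sB(\bv)\subseteq\sB(\bv+\bw)$, and both orders are restrictions of $<_\sB$.
For (\ref{c3}), let $\bv$ be the sum of $\rho(\cQ)$ over all slices of $\sB$, and apply Proposition \ref{prop:uncross} and Lemma \ref{lem:slices}(\ref{sl3}).
\end{proof}

\section{The velocity fan is a complete fan}
\label{s:fan}

In this section we deduce Theorem \ref{thm:main} from Corollary \ref{cor:three}.
We use the following standard facts about a finitely generated convex cone $\sigma\subseteq\bR^m$; see \cite[\S\S18--19]{Roc70} and \cite[Chapter 8]{Sch86}.
\begin{itemize}
\item[(F1)] $\sigma$ is closed. Its faces are the convex subcones $F$ for which $\bv,\bw\in\sigma$ and $\bv+\bw\in F$ imply $\bv,\bw\in F$.
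\item[(F2)] A face which meets the relative interior of a convex set $X\subseteq\sigma$ contains $X$.
\item[(F3)] The least face of $\sigma$ is a linear space $N$. The faces covering $N$ have the form $N+\bR_{\geq0}\bv$ with $\bv\notin N$, and together with $N$ they generate $\sigma$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proposition}
\label{prop:fan}
The cones $\wt\tau(\sB)$ form a fan with support $\bR^m$, and $\sB\mapsto\wt\tau(\sB)$ is an isomorphism from $\cK(\cT)$ onto its face poset.
\end{proposition}

\begin{proof}
We refer to the three parts of Corollary \ref{cor:three} by their numbers.
By (\ref{c1}), each $\bv$ lies in $\wt\tau(\sB(\bv))$, so the cones cover $\bR^m$.
By (\ref{c1}) and (\ref{c3}), $\wt\tau(\sB')\subseteq\wt\tau(\sB)$ if and only if $\sB'\leq\sB$.
In that case $\wt\tau(\sB')$ is a face of $\wt\tau(\sB)$, by (\ref{c1}), (\ref{c2}), and (F1).
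In particular, $\wt\tau(\sB(\bv))$ is a face of every cone $\wt\tau(\sB)$ containing $\bv$.

Let $F$ be any face of $\wt\tau(\sB)$, and choose $\bv$ in its relative interior.
We claim that $F=\wt\tau(\sB(\bv))$.
The inclusion $\subseteq$ is (F2).
For the other inclusion, let $\bw\in\wt\tau(\sB(\bv))$.
Finitely many cones cover $\bR^m$, so one of them, say $\wt\tau(\sB')$, contains $\bv-\epsilon\bw$ for arbitrarily small $\epsilon>0$.
Being closed, it contains $\bv$, and so has $\wt\tau(\sB(\bv))$ as a face.
Fix such an $\epsilon$ and write
\[
\bv=(\bv-\epsilon\bw)+\epsilon\bw.
\]
Applying (F1) in $\wt\tau(\sB')$ gives $\bv-\epsilon\bw\in\wt\tau(\sB(\bv))\subseteq\wt\tau(\sB)$.
Applying (F1) in $\wt\tau(\sB)$ then gives $\bw\in F$, which proves the claim.

Finally, let $\bv$ lie in the relative interior of $\wt\tau(\sB_1)\cap\wt\tau(\sB_2)$.
Then $\wt\tau(\sB(\bv))$ is a face of both cones, and by (F2) it equals their intersection.
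\end{proof}

It remains to identify the rays of this fan.

\begin{proof}
(\ref{thm:main})
First we check that a proper quotient $\cQ$ contains a nontrivial bracket.
As $\cQ\neq\cT$, it contains a nonsingleton $k$-bracket $A$.
If $A$ is the maximum $k$-bracket, then it is the only depth $k$ vertex of $\cQ$, so any $n$-bracket of $\cQ$ has $A$ as an iterated truncation and is not a singleton.
Such an $n$-bracket is not maximum either, because $\cQ\neq\cI$.

It follows that $\sB_{\min}$ has no proper slice, so $\wt\tau(\sB_{\min})=\bR\one$.
By Proposition \ref{prop:fan} and (F3), the cone $\wt\tau(\sC)$ of a collision is a half-plane bounded by $\bR\one$, and $\wt\tau(\sB)$ is generated by $\bR\one$ and the half-planes $\wt\tau(\sC)$ with $\sC\leq\sB$.

Since $\wt\tau(\sC)\neq\bR\one$, the collision $\sC$ has a proper slice.
By the uniqueness in Proposition \ref{prop:chain}, the sets $\bR\one+\bR_{\geq0}\rho(\cQ)$, for proper quotients $\cQ$, are pairwise distinct half-planes bounded by $\bR\one$.
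So $\sC$ has exactly one proper slice $\cT/\sC$, as promised in \S\ref{s:definitions}, and $\wt\tau(\sC)=\bR\one+\bR_{\geq0}\rho(\sC)$.
Therefore $\wt\tau(\sB)=\tau(\sB)$ for every $\sB$, and the theorem is Proposition \ref{prop:fan}.
\end{proof}

Together with Corollary \ref{cor:three}(\ref{c1}), this also proves \eqref{eq:description}.

\subsection{Brackets with masses}

The proof uses very little about the functions $d_\cQ$.
Give each bracket $A$ a mass $M(A)>0$, with singleton brackets having mass $1$.
For $u\in V^k(\cT)$, put
\[
d^M_\cQ(u)=\frac{1+M(\cQ(u))}{2}+\sum_{A\in V^k(\cQ),\ A<\cQ(u)}M(A),
\]
where $<$ is the lexicographic order of $\cQ$.

\begin{scholium}
\label{sch:masses}
Theorem \ref{thm:main} remains true when $d_\cQ$ is replaced by $d^M_\cQ$ in \eqref{eq:rho}.
\end{scholium}

\begin{proof}
We have $d^M_\cT=d_\cT$, and $d^M_\cQ$ has type $\cQ$.
So the proof of Proposition \ref{prop:chain} applies, provided that $\lambda_i$ in \eqref{eq:greedy} is taken to be the least ratio of a $\cQ_i$-gap of $y_i$ to the corresponding gap of $d^M_{\cQ_i}$.
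Lemma \ref{lem:linear} holds because, for a slice $\cQ$ of $\sB$,
\[
d^M_\cQ(u)=\frac12+\frac12\sum_{A\ni u}M(A)\chi_\cQ(A)+\sum_A\varepsilon(A,u)M(A)\chi_\cQ(A),
\]
with both sums taken over $k$-brackets of $\sB$.
The rest of the proof uses only these two results and the equalities $\rho(\cT)=0$ and $\rho(\cI)=\one$, which still hold.
\end{proof}

The choice $M=1$ gives the velocity fan.
Giving each $k$-bracket the mass $|A^k|$ gives the barycentric velocity fan, and the masses $1-t+t|A^k|$ for $0\leq t\leq1$ give the family of fans between the two which is announced in \cite{BBP26}.

\end{document}
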